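\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.1cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}

\title[The fractional Brezis--Nirenberg theorem: a short proof]{A short proof of the Brezis--Nirenberg theorem\\ for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence theorem of Mosconi, Perera, Squassina and Yang for the critical fractional $p$-Laplacian problem. A concentrating function is attached to a function of low energy by taking a pointwise maximum instead of a sum. This removes the cut-off estimates, and all cases of the theorem follow from one inequality. We do not need the sharp asymptotics of Sobolev minimizers, the boundary regularity theory, or the linking theorem used in the original proof. The argument also shows that the $C^{1,1}$ assumption on the domain in the last case of the theorem can be dropped.
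\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Fix $1<p<\infty$, $0<s<1$ and a dimension $N>sp$. The fractional $p$-Laplacian
\[
(-\Delta)_p^s\,u(x)=2\,\mathrm{p.v.}\!\int_{\R^N}\frac{|u(x)-u(y)|^{p-2}\,(u(x)-u(y))}{|x-y|^{N+sp}}\,dy
\]
arises as the first variation of the Gagliardo energy. We refer to Lindgren and Lindqvist \cite{LL} and Brasco and Parini \cite{BP} for its eigenvalues, and to Iannizzotto et al.\ \cite{ILPS,IMS} for subcritical problems and regularity.

Throughout, $\Omega\subset\R^N$ is a bounded Lipschitz domain, $\lambda>0$, and $p^*=Np/(N-sp)$. Our subject is the critical problem
\begin{equation}\label{P}
\begin{cases}
(-\Delta)_p^s\,u=\lambda\,|u|^{p-2}u+|u|^{p^*-2}u&\text{in }\Omega,\\
u=0&\text{in }\R^N\setminus\Omega.
\end{cases}
\end{equation}
To give it a weak form, put $Du(x,y)=u(x)-u(y)$, $d\mu=|x-y|^{-N-sp}\,dx\,dy$, and
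\[
\norm u^p=\int_{\R^{2N}}|Du|^p\,d\mu,\qquad
\langle\cA u,v\rangle=\int_{\R^{2N}}|Du|^{p-2}Du\,Dv\,d\mu .
\]
Write $|\cdot|_q$ for the $L^q$ norm. Let $\dot W^{s,p}(\R^N)$ consist of the $u\in L^{p^*}(\R^N)$ with $\norm u<\infty$, and let $X=W^{s,p}_0(\Omega)$ be the subspace of functions vanishing a.e.\ outside $\Omega$. The space $(X,\norm{\cdot})$ is uniformly convex and embeds compactly in $L^p(\Omega)$, and the Sobolev constant
\begin{equation}\label{S}
S=\inf\big\{\norm u^p: u\in\dot W^{s,p}(\R^N),\ |u|_{p^*}=1\big\}
\end{equation}
is positive. A weak solution of \eqref{P} is a $u\in X$ with $\cA u=\lambda|u|^{p-2}u+|u|^{p^*-2}u$ in $X^*$.

For the Laplacian the problem goes back to Brezis and Nirenberg \cite{BN}, and to Capozzi et al.\ \cite{CFP} and Gazzola and Ruf \cite{GR} above the first eigenvalue. Arioli and Gazzola \cite{AG} and Degiovanni and Lancelotti \cite{DL}, among others, treated the $p$-Laplacian, and Servadei and Valdinoci \cite{SV} the fractional Laplacian.

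The result for general $s$ and $p$ is stated in terms of the cohomological index of Fadell and Rabinowitz \cite{FR}. Call a subset $A$ of a Banach space \emph{symmetric} if $A=-A$ and $0\notin A$. Its index $i(A)$ is the supremum of the $m\ge1$ with $\omega^{m-1}\ne0$, where $\omega\in H^1(A/\Z_2;\Z_2)$ is the Alexander--Spanier class of the double cover $A\to A/\Z_2$, and $i(\emptyset)=0$. The numbers
\begin{equation}\label{eig}
\lambda_k=\inf\Big\{\sup_{u\in A}\frac{\norm u^p}{|u|_p^p}:\ A\subset X\text{ symmetric},\ i(A)\ge k\Big\},\qquad k\ge1,
\end{equation}
are Dirichlet eigenvalues of $(-\Delta)_p^s$, and $0<\lambda_1\le\lambda_2\le\dots\to\infty$ (see \cite{ILPS}). Mosconi, Perera, Squassina and Yang \cite[Theorem 1.1]{MPSY} found a nontrivial weak solution of \eqref{P} under each of these hypotheses:
\begin{enumerate}
\item[(i)] $N=sp^2$ and $\lambda<\lambda_1$;
\item[(ii)] $N>sp^2$ and $\lambda\ne\lambda_k$ for all $k$;
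\item[(iii)] $N^2>sp^2(N+s)$;
\item[(iv)] $N^3+s^3p^3>sp^2N(N+s)$ and $\partial\Omega$ is of class $C^{1,1}$.
\end{enumerate}
We prove their theorem in the following slightly stronger form. Hypotheses (i) and (ii) each imply (a), while (iii) and (iv) each imply (b).

\begin{theorem}\label{main}
Let $1<p<\infty$, $0<s<1$, $N>sp$, $\lambda>0$, and let $\Omega$ be a bounded Lipschitz domain. Suppose that either
\begin{enumerate}
\item[(a)] $N\ge sp^2$ and $\lambda\ne\lambda_k$ for all $k$, or
\item[(b)] $N^3+s^3p^3>sp^2N(N+s)$.
\end{enumerate}
Then \eqref{P} has a nontrivial weak solution.
\end{theorem}

The borderline $N=sp^2$ with $\lambda>\lambda_1$ outside the spectrum already appears in Perera's work on a perturbation of \eqref{P} \cite[Theorem 2.7]{P}. We have not seen (b) without the $C^{1,1}$ assumption. Our main purpose, however, is the proof.

The central task is to combine a function $v$ of low energy with a concentrating function $b\ge0$ supported in a small ball. In \cite{MPSY}, as in \cite{GR,DL}, one cuts a hole in $v$, estimates the cost of the hole, adds $b$, and estimates the interaction. Later work \cite{MP,P,HP} puts the topological step in abstract form, and the arguments known to us still use sums. We use instead the following observation: if $|v|\le m$, then
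\[
w=\max\{v,\,b-m\}\qquad\text{satisfies}\qquad\norm w^p\le\norm v^p+\norm b^p .
\]
Moreover $w=v$ off the ball and $w\ge b-m$ on it. There is no hole and no interaction term. To reach (b) we move the ball towards the boundary, as in \cite{DL,MPSY}, and replace $m$ by a power of the distance to a boundary point. This costs one explicit integral (Lemma \ref{glue}).

The other main inputs of \cite{MPSY} can also be avoided. The two-sided asymptotics of Sobolev minimizers from \cite{BMS} are replaced by a differential inequality and a dichotomy (Lemma \ref{decay}). The boundary estimate from \cite{IMS} is needed only for one radial function in a ball containing $\Omega$, where it follows from H\"older's inequality (Lemma \ref{boundary}). Finally, a symmetric minimax of a quotient replaces both the linking theorem and the Palais--Smale condition. We keep the inverse iteration of \cite{DL,MPSY} (Proposition \ref{regular}), with a full proof.

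Besides the facts recalled so far and Proposition \ref{extremal}, we quote only the next two standard results.

\begin{proposition}[{\cite{FR}; see \cite[Proposition 2.1]{PSY}}]\label{index}
Let $A$ and $A'$ be symmetric subsets of Banach spaces.
\begin{enumerate}
\item[$(i_1)$] If there is an odd continuous map $A\to A'$, then $i(A)\le i(A')$.
\item[$(i_2)$] If $A$ is compact, it has a symmetric neighborhood of the same index.
\item[$(i_3)$] If $A$ is compact and nonempty, then $i(\Sigma A)=i(A)+1$. Here $\Sigma A$ is $A\times[-1,1]$ with each end collapsed to a point, and the involution is $(v,\tau)\mapsto(-v,-\tau)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{deform}
Let $Q\in C^1(X\setminus\{0\})$ be even and homogeneous of degree $0$, and let $c_*\in\R$. Either there are $u_n$ with $\norm{u_n}=1$, $Q(u_n)\to c_*$ and $Q'(u_n)\to0$, or for some $\eta>0$ there is an odd continuous map $\{Q\le c_*+\eta\}\to\{Q\le c_*-\eta\}$.
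\end{proposition}

This is the equivariant deformation lemma \cite[Lemmas 2.3 and 3.1]{W}, applied in a neighborhood of the unit sphere after radial projection onto the sphere.

\begin{notations}
We write $t_+=\max\{t,0\}$, $p'=p/(p-1)$, $B_r=B_r(0)$, and
\[
\kappa=\frac{N-sp}{p-1},\qquad\text{so that}\qquad\kappa-sp=\frac{N-sp^2}{p-1}.
\]
The letters $c$ and $C$ stand for positive constants that may change from line to line. If $g:\R\to\R$ is nondecreasing and $1$-Lipschitz with $g(0)=0$, then $Dg(u)$ lies between $0$ and $Du$. Hence
\begin{equation}\label{trunc}
S\,|g(u)|_{p^*}^p\le\norm{g(u)}^p\le\langle\cA u,g(u)\rangle,\qquad u\in\dot W^{s,p}(\R^N).
\end{equation}
\end{notations}

\section{Preliminaries}

\subsection{Minimizers for the Sobolev inequality}

\begin{proposition}[\cite{AL,BMS}]\label{extremal}
Replacing $u$ by the symmetric decreasing rearrangement of $|u|$ does not increase $\norm u$. The infimum \eqref{S} is attained by a nonnegative, radial, nonincreasing function $U=U(r)$.
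\end{proposition}

Fix such a minimizer. Then
\begin{equation}\label{EL}
|U|_{p^*}=1,\qquad\norm U^p=S,\qquad\cA U=S\,U^{p^*-1},
\end{equation}
the last being the Euler--Lagrange equation of \eqref{S}. As $R\to\infty$, the finite quantity
\[
L(R)=\int_{\R^N}\big(U-U(R)\big)_+^p\,dx
\]
increases to $L(\infty)=\int U^p\,dx\in(0,\infty]$.

The first two assertions below are known from \cite{BMS}, and we borrow from there the idea of testing with a truncation of $U$. The third replaces the pointwise lower bound for $U$.

\begin{lemma}\label{decay}
We have $\int U^{p^*-1}dx<\infty$ and $U(r)\le Cr^{-\kappa}$ for all $r>0$. If $N\ge sp^2$, then
\begin{equation}\label{ratio}
R^{sp}\,U(R)/L(R)\to0\qquad\text{as }R\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$ let $z(t)=\int U^{p^*-1}\min\{U,t\}\,dx$, and put $\vartheta=p^*/p-1$. Then $0<z\le1$, $z(0^+)=0$, and $z$ is absolutely continuous with $z'(t)=\int_{\{U>t\}}U^{p^*-1}dx$ a.e. By \eqref{trunc} and \eqref{EL},
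\begin{equation}\label{min}
\int_{\R^N}\min\{U,t\}^{p^*}dx\le z(t)^{1+\vartheta}.
\end{equation}
Hence $z-tz'=\int_{\{U\le t\}}U^{p^*}dx\le z^{1+\vartheta}$, which says that $t^\vartheta(z^{-\vartheta}-1)$ is nonincreasing. This function is positive for small $t$, so it stays away from zero as $t\to0$. Thus $z(t)\le Ct$ for small $t$, and then for all $t$ because $z\le1$. Dividing by $t$ and letting $t\to0$ gives $\int U^{p^*-1}dx\le C$. Taking $t=U(r)$ in \eqref{min} gives $U(r)^{p^*}|B_r|\le C\,U(r)^{p^*/p}$, that is, $U(r)\le Cr^{-\kappa}$.

Now let $N\ge sp^2$. If $U\notin L^p$, then $L(R)\to\infty$, while $R^{sp}U(R)$ stays bounded because $\kappa\ge sp$. If $U\in L^p$, then
\[
R^N\,U(R)^p\le C\int_{\{R/2<|x|<R\}}U^p\,dx\to0,
\]
so $R^{sp}U(R)\to0$ because $N/p\ge sp$. Either way \eqref{ratio} holds.
\end{proof}

\subsection{Regularity estimates}

For $f\in L^p(\Omega)$ let $Tf\in X$ be the solution of $\cA u=|f|^{p-2}f$, namely the minimizer of the strictly convex functional $\frac1p\norm u^p-\int|f|^{p-2}fu\,dx$. The map $T:L^p(\Omega)\to X$ is odd and homogeneous of degree $1$. It is also continuous. Indeed, if $f_n\to f$, then $(Tf_n)$ is a bounded minimizing sequence for the functional of $f$. So it converges weakly to $Tf$ with convergence of the norms, and uniform convexity applies.

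The next lemma is the classical level set argument of Stampacchia \cite{St}; see \cite{F} for a nonlocal version.

\begin{lemma}\label{smooth}
Let $p\le q<\infty$ and $\gamma=sp/(N(p-1))$. Put $r=\infty$ if $1/q<\gamma$, and $1/r=1/q-\gamma/2$ otherwise. Then $|Tf|_r\le C|f|_q$ for all $f\in L^q(\Omega)$.
\end{lemma}

\begin{proof}
Assume $|f|_q=1$. Let $u=Tf$, and for $t\ge0$ let
\[
u_t=(|u|-t)_+\sgn u,\qquad\ell(t)=|\{|u|>t\}|,\qquad z(t)=|u_t|_1=\int_t^\infty\ell(\tau)\,d\tau .
\]
By \eqref{trunc} and H\"older's inequality, $S|u_t|_{p^*}^p\le|u_t|_{p^*}\,\ell^{\,1-1/p^*-(p-1)/q}$. Since $p'(1-1/p^*)=1+\gamma$, we get
\[
z\le|u_t|_{p^*}\,\ell^{\,1-1/p^*}\le C\,\ell^{\,1+\gamma-1/q}.
\]
As $\ell\le|\Omega|$, it follows that $z(0)\le C$ and that $z'=-\ell\le-c\,z^{1/\theta}$ a.e., for any fixed $0<\theta\le1+\gamma-1/q$.

If $1/q<\gamma$, take $\theta>1$. Then $(z^{1-1/\theta})'\le-c$ as long as $z>0$, so $z(t)=0$ for $t\ge C$. Otherwise take $\theta=1+2\gamma/3-1/q<1$. Then $(z^{1-1/\theta})'\ge c$ as long as $z>0$, so $\ell(2t)\le z(t)/t\le Ct^{-1/(1-\theta)}$. This bounds $|u|_r$, because $r<1/(1-\theta)$.
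\end{proof}

For a ball, the next estimate is a special case of \cite[Theorem 4.4]{IMS}. We prove it by comparing a function with a dilate of itself, in the spirit of the difference quotient method of Savar\'e \cite{Sa}.

\begin{lemma}\label{boundary}
If $G$ is a ball containing $\Omega$, then $|Tf(x)|\le C\,|f|_\infty\dist(x,\R^N\setminus G)^s$ a.e., for all $f\in L^\infty(\Omega)$.
\end{lemma}

\begin{proof}
By translation and scaling we may assume $G=B_1$ and $|f|_\infty=1$. Let $\phi$ be the unique minimizer of $\frac1p\norm u^p-\int u\,dx$ on $W^{s,p}_0(B_1)$, so that $\cA\phi=1$ in $B_1$. It is nonnegative, radial and nonincreasing by Proposition \ref{extremal}, and bounded by Lemma \ref{smooth} applied in $B_1$.

Let $u=\pm Tf$ and $\zeta=(u-\phi)_+\in X$. Then $\langle\cA u-\cA\phi,\zeta\rangle\le0$. The integrand on the left is positive wherever $D\zeta\ne0$, since there $Du-D\phi$ has the sign of $D\zeta$. So $\zeta=0$, and $|Tf|\le\phi$.

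It remains to prove $\phi(1-h)\le Ch^s$ for $0<h\le1/4$. Put $\rho=1-2h$ and $\phi_\rho=\phi(\cdot/\rho)$. Then $\norm{\phi_\rho}\le\norm\phi$, and $D\phi_\rho=0$ on the set $Z=\{\rho<|x|<1-h\}\times\{|y|>1\}$. By the equation for $\phi$ and H\"older's inequality on the complement of $Z$,
\[
\rho^N\norm\phi^p=\int\phi_\rho\,dx=\langle\cA\phi,\phi_\rho\rangle
\le\Big(\norm\phi^p-\int_Z|D\phi|^p\,d\mu\Big)^{1/p'}\norm\phi .
\]
Therefore
\[
\phi(1-h)^p\,\mu(Z)\le\int_Z|D\phi|^p\,d\mu\le(1-\rho^{Np'})\norm\phi^p\le Ch .
\]
The shell $\{\rho<|x|<1-h\}$ has measure at least $ch$, and for each $x$ in it $B_{4h}(x)\setminus B_1$ contains a ball of radius $h$. Thus $\mu(Z)\ge ch^{1-sp}$, and the claim follows.
\end{proof}

\subsection{Auxiliary estimates}\label{aux}

Let $G$ be the smallest ball with some fixed center that contains $\Omega$, and place the origin at a point of $\partial G\cap\partial\Omega$. Lemma \ref{boundary} then gives
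\begin{equation}\label{point}
|Tf(x)|\le C\,|f|_\infty\,|x|^s .
\end{equation}
Being Lipschitz, $\Omega$ contains a truncated open cone with vertex $0$. So there is $\Lambda>0$ such that for every small $\delta>0$ we can choose a ball
\[
B=B_\delta(x_\delta)\subset\Omega\cap B_{\Lambda\delta}.
\]
Fix $0<\sigma<s$ and $C_0>0$. For $\eps>0$ put
\[
R=\delta/\eps,\qquad\nu=\eps^{(N-sp)/p},\qquad\beta=N-(s-\sigma)p,
\]
and define
\[
b(x)=\frac1\nu\Big(U\Big(\frac{|x-x_\delta|}\eps\Big)-U(R)\Big)_+,\qquad
\psi(x)=C_0\max\{|x|,2\Lambda\delta\}^\sigma .
\]
The function $b$ vanishes outside $B$. Scaling and the bound $U(r)^{p-1}\le Cr^{sp-N}$ give
\begin{equation}\label{b}
\norm b^p\le S,\qquad|b|_p^p=\eps^{sp}L(R),\qquad\int_B b^{p-1}dx\le C\nu\delta^{sp}.
\end{equation}
Finally, let
\[
F(u)=\norm u^p-\lambda|u|_p^p-S|u|_{p^*}^p .
\]
The following lemma is the only estimate of $F$ that we need.

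\begin{lemma}\label{glue}
There are $c,C,\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$ and $\eps>0$, and let $v\in X$ satisfy $|v|\le M\psi$, where $M=|v|_p$. Then $w_v=\max\{v,\,b-M\psi\}$ belongs to $X$, and
\[
F(w_v)\le\norm v^p-\lambda M^p-c\min\{M^p,M^{p^*}\}-\lambda\eps^{sp}L(R)+C\cE,
\]
where $\cE=U(R)+M\delta^\sigma\nu+M^p\delta^\beta$.
\end{lemma}

\begin{proof}
Write $w=w_v$ and $h=b-M\psi$, and let $m=C_0M(2\Lambda\delta)^\sigma$ be the value of $M\psi$ on $B_{2\Lambda\delta}$. Then
\begin{equation}\label{w}
w=v\quad\text{outside }B,\qquad|w|\ge(b-m)_+\quad\text{in }B .
\end{equation}
Let $Y$ be the set of pairs $(x,y)$ with at least one entry in $B$. We have $Dw=Dv$ off $Y$, and $|Dw|\le\max\{|Dv|,|Dh|\}$ everywhere. So
\begin{equation}\label{max}
|Dw|^p\le|Dv|^p+\mathbf 1_Y|Dh|^p .
\end{equation}
Let $x\in B$. If $|y|\le2\Lambda\delta$, then $Dh=Db$ at $(x,y)$. Otherwise $|x-y|\ge|y|/2$, $Db=b(x)$, and $0\le Dh\le b(x)+M\psi(y)$. Using $(\xi+\eta)^p\le\xi^p+C(\xi^{p-1}\eta+\eta^p)$ for $\xi,\eta\ge0$, and then $\sigma<s$, we get
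\begin{equation}\label{tail}
\begin{split}
\int_Y|Dh|^p\,d\mu
&\le\norm b^p+C\int_B\int_{\{|y|>2\Lambda\delta\}}\frac{b(x)^{p-1}M\psi(y)+M^p\psi(y)^p}{|y|^{N+sp}}\,dy\,dx\\
&\le\norm b^p+C\delta^{-sp}\int_B\big(m\,b^{p-1}+m^p\big)\,dx .
\end{split}
\end{equation}
By \eqref{b}, it follows that $w\in X$ and
\begin{equation}\label{e1}
\norm w^p\le\norm v^p+S+C\cE .
\end{equation}

For the Lebesgue norms we use \eqref{w} and the convexity inequality $(\xi-\eta)_+^q\ge\xi^q-q\,\xi^{q-1}\eta$. With $q=p$ and \eqref{b} they give
\begin{equation}\label{e2}
|w|_p^p\ge M^p-m^p|B|+|b|_p^p-pm\int_B b^{p-1}dx\ge M^p+\eps^{sp}L(R)-C\cE .
\end{equation}
With $q=p^*$, scaling and Lemma \ref{decay} they give
\[
\int_B|w|^{p^*}dx\ge\int_{\R^N}\big(U-U(R)-m\nu\big)_+^{p^*}dx\ge1-C\big(U(R)+m\nu\big).
\]
If $\delta_0$ is small, then $\int_{\Omega\setminus B}|w|^p\,dx\ge M^p-m^p|B|\ge M^p/2$, so $\int_{\Omega\setminus B}|w|^{p^*}dx\ge cM^{p^*}$ by H\"older's inequality. Thus $|w|_{p^*}^{p^*}\ge1+cM^{p^*}-C\cE$. For $\xi\ge1$ and $\eta\ge0$ we have $(\xi-\eta)_+^{p/p^*}\ge\xi^{p/p^*}(1-\eta/\xi)\ge\xi^{p/p^*}-\eta$. Hence
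\begin{equation}\label{e3}
|w|_{p^*}^p\ge(1+cM^{p^*})^{p/p^*}-C\cE\ge1+c\min\{M^p,M^{p^*}\}-C\cE .
\end{equation}
Now combine \eqref{e1}, \eqref{e2} and \eqref{e3}.
\end{proof}

\section{Proof of the main result}

Put $\lambda_0=0$, and let $k\ge0$ be the integer with $\lambda_k\le\lambda<\lambda_{k+1}$. We first reduce Theorem \ref{main} to one inequality, and then check it by choosing $\eps$ and $\delta$.

The functions $v$ to which we apply Lemma \ref{glue} come from the iteration of Degiovanni and Lancelotti \cite[Theorem 2.3]{DL}, which was carried over to $(-\Delta)_p^s$ in \cite{PSY,MPSY}.

\begin{proposition}\label{regular}
If $k\ge1$, there is a compact symmetric set $E\subset X$ with $i(E)\ge k$ such that
\[
|v|_p=1,\qquad\norm v^p\le\lambda_k,\qquad|v(x)|\le C|x|^s\qquad\text{for all }v\in E .
\]
\end{proposition}

\begin{proof}
Regard $K_t=\{f\in X:|f|_p=1,\ \norm f^p\le t\}$ as a subset of $L^p(\Omega)$, where it is compact. By \eqref{eig} and $(i_1)$, $i(K_t)\ge k$ for $t>\lambda_k$. These sets decrease to $K=K_{\lambda_k}$ as $t\searrow\lambda_k$, so every neighborhood of $K$ contains one of them. Hence $i(K)\ge k$ by $(i_2)$.

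For $f\in K$ and $u=Tf$, H\"older's inequality gives
\[
1=\langle\cA u,f\rangle\le\norm u^{p-1}\lambda_k^{1/p},\qquad\norm u^p=\langle\cA u,u\rangle\le|u|_p .
\]
So $|u|_p\ge\lambda_k^{-1/(p-1)}$ and $\norm u/|u|_p\le\norm u^{1-p}\le\lambda_k^{1/p}$. Thus $Jf=Tf/|Tf|_p$ defines an odd continuous map $K\to X$ with $J(K)\subset K$ and $|Jf|\le C|Tf|$ pointwise. Apply Lemma \ref{smooth} repeatedly, starting from $q=p$. Each step lowers $1/q$ by $\gamma/2$ or reaches $q=\infty$, so $J^n(K)$ is bounded in $L^\infty(\Omega)$ for some $n$. By \eqref{point} and $(i_1)$, the set $E=J^{n+1}(K)$ has the required properties.
\end{proof}

If $k=0$, put $E=\emptyset$. Let $\cC=\{0\}\cup\{tv:t>0,\ v\in E\}$. Given $\sigma\in(0,s)$, choose $C_0$ in Subsection \ref{aux} so that $|v(x)|\le C_0|x|^\sigma$ for all $v\in E$; this is possible because $\Omega$ is bounded. Then Lemma \ref{glue} applies to every $v\in\cC$ and gives, with $M=|v|_p$,
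\begin{equation}\label{key}
\begin{split}
F(w_v)\le{}&-\lambda\eps^{sp}L(R)-(\lambda-\lambda_k)M^p-c\min\{M^p,M^{p^*}\}\\
&+C\big(U(R)+M\delta^\sigma\nu+M^p\delta^\beta\big).
\end{split}
\end{equation}

In the next proof we raise the index by a suspension, as Mercuri and Perera \cite{MP} do. The remark that a weak limit cannot vanish below the level $S$ goes back to \cite{BN}.

\begin{proposition}\label{minimax}
Suppose that for some $\sigma\in(0,s)$, $\delta\in(0,\delta_0]$ and $\eps>0$,
\begin{equation}\label{goal}
F(w_v)<0\qquad\text{for all }v\in\cC .
\end{equation}
Then \eqref{P} has a nontrivial weak solution.
\end{proposition}

\begin{proof}
Let
\[
Q(u)=\frac{\norm u^p-\lambda|u|_p^p}{|u|_{p^*}^p},\qquad
c_*=\inf\Big\{\sup_AQ:\ A\subset X\text{ symmetric},\ i(A)\ge k+1\Big\}.
\]
By \eqref{S} and \eqref{eig}, $c_*\ge(1-\lambda/\lambda_{k+1})S>0$.

We claim that $c_*<S$. Since $F(u)<0$ means that $u\ne0$ and $Q(u)<S$, it suffices to find a compact symmetric set of index at least $k+1$ on which $F<0$. If $k=0$, take $\{\pm w_0\}=\{\pm b\}$. If $k\ge1$, define for $v\in E$ and $0\le\tau\le1$
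\[
H(v,\tau)=\max\{(1-\tau)v,\ \tau b-(1-\tau)\psi\},\qquad H(v,-\tau)=-H(-v,\tau).
\]
Both formulas give $v$ at $\tau=0$, and $H(v,\pm1)=\pm b$. So $H$ is an odd map on $\Sigma E$. We have $F(v)<0$ on $E$, and $H(v,\tau)=\tau\,w_{(1-\tau)v/\tau}$ for $\tau>0$. Hence $F\circ H<0$ by \eqref{goal}.

To see that $H$ is continuous into $X$, let $(v_n,\tau_n)\to(v,\tau)$. Along a subsequence, $v_n\to v$ a.e.\ and $|Dv_n|\le g$ for some $g\in L^p(\mu)$. Then $DH(v_n,\tau_n)\to DH(v,\tau)$ a.e., and by \eqref{max} these functions are dominated by $g+|Db|+\mathbf 1_Y|D\psi|$. The last term is in $L^p(\mu)$, by \eqref{tail} with $b$ replaced by $0$. So dominated convergence applies. By $(i_1)$ and $(i_3)$, the set $H(\Sigma E)$ proves the claim.

By the definition of $c_*$, $i(\{Q\le c_*-\eta\})\le k<i(\{Q\le c_*+\eta\})$ for all $\eta>0$. So $(i_1)$ rules out the second alternative in Proposition \ref{deform}. Rescale the sequence from the first alternative so that $|u_n|_{p^*}=1$. This multiplies $Q'(u_n)$ by a factor at most $S^{-1/p}$, so
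\[
\norm{u_n}^p-\lambda|u_n|_p^p\to c_*,\qquad
\cA u_n-\lambda|u_n|^{p-2}u_n-c_*|u_n|^{p^*-2}u_n\to0\quad\text{in }X^*.
\]
In particular $(u_n)$ is bounded in $X$, and a subsequence converges to some $u\in X$ in $L^p(\Omega)$ and a.e. The functions $|Du_n|^{p-2}Du_n$ and $|u_n|^{p^*-2}u_n$ converge a.e.\ and are bounded in $L^{p'}(\mu)$ and $L^{p^*/(p^*-1)}(\Omega)$ respectively, so they converge weakly to their pointwise limits. Therefore
\[
\cA u=\lambda|u|^{p-2}u+c_*|u|^{p^*-2}u .
\]
Since $\norm{u_n}^p\ge S$, we also have $\lambda|u|_p^p\ge S-c_*>0$. Thus $c_*^{1/(p^*-p)}u$ is a nontrivial weak solution of \eqref{P}.
\end{proof}

It remains to deduce \eqref{goal} from \eqref{key}.

\subsection{Case 1: $N\ge sp^2$ and $\lambda_k<\lambda<\lambda_{k+1}$}

Take $\sigma=s/2$ and $\eps\le1$, so that $\nu^{p'}=\eps^\kappa\le\eps^{sp}$. For small $\delta$, Young's inequality gives
\[
C\big(M\delta^\sigma\nu+M^p\delta^\beta\big)\le(\lambda-\lambda_k)M^p+C_1\delta^{\sigma p'}\eps^{sp},
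\]
with $C_1$ independent of $M$, $\delta$ and $\eps$. Hence by \eqref{key},
\[
\eps^{-sp}F(w_v)\le-\lambda L(R)+C\delta^{-sp}R^{sp}U(R)+C_1\delta^{\sigma p'} .
\]
Fix $\delta$ so small that also $C_1\delta^{\sigma p'}<\lambda L(\infty)$, and let $\eps\to0$. Then $R\to\infty$, and the middle term is $o(L(R))$ by \eqref{ratio}. So the right side, which does not depend on $v$, is eventually negative. This proves the theorem under hypothesis (a).

\subsection{Case 2: $N^3+s^3p^3>sp^2N(N+s)$}

The hypothesis is equivalent to
\[
\frac{s^2p^2}{N^2}<\frac{N-sp^2}{N-sp}=1-\frac{sp}\kappa .
\]
Since $\beta\to N$ as $\sigma\to s$, we can fix $\sigma\in(0,s)$ and $\alpha$ with
\begin{equation}\label{alpha}
\frac{s^2p^2}{\beta N}<\alpha<1-\frac{sp}\kappa .
\end{equation}
Take $\delta=\eps^\alpha$, so that $\delta\to0$ and $R=\eps^{\alpha-1}\to\infty$ as $\eps\to0$. We have $U(R)\le CR^{-\kappa}$ by Lemma \ref{decay}, and by Young's inequality
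\[
M\delta^\sigma\nu=M\delta^{\beta/p}\,R^{-\kappa/p'}\le M^p\delta^\beta+R^{-\kappa}.
\]
Moreover, for small $\delta$,
\[
CM^p\delta^\beta-c\min\{M^p,M^{p^*}\}\le C_1\delta^{\beta N/(sp)} .
\]
Indeed, the left side is negative if $M\ge1$, and for $M\le1$ this is Young's inequality with exponents $p^*/p$ and $N/(sp)$. So \eqref{key} gives
\[
F(w_v)\le-\lambda L(R)\,\eps^{sp}+C\big(\eps^{(1-\alpha)\kappa}+\eps^{\alpha\beta N/(sp)}\big)\qquad\text{for all }v\in\cC .
\]
Both exponents in the parentheses exceed $sp$ by \eqref{alpha}, so \eqref{goal} holds for small $\eps$. This proves the theorem under hypothesis (b). \qed

\end{document}
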